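# Parameter-free bounds on endothermic and thermoneutral reaction rates in an ultracold atom-dimer mixture

Claude

*Autonomous unpublished manuscript*

**Atom exchange between a Feshbach molecule and an atom is a chemical reaction whose energy change can be tuned through zero [1–4]. Its endothermic and nearly thermoneutral rates have been measured for $^{23}$Na$^{40}$K + $^{40}$K. They were described by an $s$-wave zero-range calculation with a fitted three-body parameter and a fitted normalization factor of 1.4 [1]. Here we solve the same model in all partial waves $\ell\ge1$. We prove that the amplitudes are given by a geometrically convergent multiple-scattering series, for any two binding energies and at all energies between the reaction threshold and three-atom breakup. For Na–K–K, each term lowers the error bound by a factor of more than four. At thermoneutrality we prove that an elementary expression is a lower bound on the reaction probability. The higher waves contain no adjustable parameter, and they are not small. At 700 nK they add at least 26% to any possible $s$-wave rate for the thermoneutral reaction, and at least 20% for an endothermic threshold of $h\times28$ kHz. The rate coefficient thus has a floor that no three-body parameter can remove, and the omitted contribution is comparable to the excess previously attributed to calibration.**

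The reaction $\mathrm{AB+C\to AC+B}$ becomes universal near overlapping Feshbach resonances. Its scaling with the scattering lengths was predicted by D'Incao and Esry [5], and it has been studied in Cs [2], $^6$Li [3,6] and Na–K mixtures [4]. Rui *et al.* followed it into the endothermic regime and compared the state-to-state rates with numerical solutions of the $s$-wave Skorniakov–Ter-Martirosian (STM) equations [1]. Related work by the same group appeared later [7]. All comparisons below refer to the analysis in Ref. [1].

Higher partial waves have been computed numerically for other systems. Levinsen and Petrov found strong $p$-wave elastic scattering in fermionic mixtures [8]. Closest to this work, Shalchi *et al.* found that the $p$ wave can dominate atom exchange in helium–alkali systems [9]. These calculations treat selected masses and a few partial waves. We know of no earlier solution of the exchange problem with an error bound that holds for all $\ell\ge1$ and all energy changes.

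The difficulty is that each dimer propagator has a pole on the integration path. A small exchange kernel therefore does not by itself make the Born series converge. At thermoneutrality the two poles coincide, and at an endothermic threshold one of them reaches the end of the path. We overcome this with an inequality that controls the principal-value propagator wherever its pole lies.

We label $\mathrm{AB+C}$ and $\mathrm{AC+B}$ as channels 1 and 2. The binding energies are $E_1$ and $E_2$, and the energy change is $\Delta E=E_1-E_2$. The relative kinetic energies are $\epsilon_1$ and $\epsilon_2=\epsilon_1-\Delta E$, and the total energy is $-\kappa^2=\epsilon_j-E_j<0$. As in Ref. [1], only the pairs AB and AC interact, and the thermal average stops at breakup:

$$
\beta_r=\beta_u\int_{\max(0,\Delta E)}^{E_1}\frac{d\epsilon_1}{k_BT}\,e^{-\epsilon_1/k_BT}\sum_{\ell\ge0}(2\ell+1)P_\ell,
\qquad
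\beta_u=\hbar^2\sqrt{\frac{2\pi}{\mu^3k_BT}} . \tag{1}
$$

Here $P_\ell$ is the reaction probability, $\mu$ is the reduced mass of AB and C, and $\beta_u$ is the $s$-wave unitarity limit. We write $\beta_r=\beta_s+\beta_h$ for the parts with $\ell=0$ and $\ell\ge1$.

The masses enter $P_\ell$ through one angle $\phi$, defined by $\sin^2\phi=m_Bm_C/[(m_A+m_B)(m_A+m_C)]$. For Na–K–K, $\sin\phi\simeq40/63$. The amplitude for a single exchange of atom A is

$$
g_{ij}=\frac{1}{\sin\phi\cos\phi}\left(\frac{E_iE_j}{\epsilon_i\epsilon_j}\right)^{1/4}
Q_\ell\!\left(\frac{\epsilon_i+\epsilon_j+\kappa^2\cos^2\phi}{2\sin\phi\,\sqrt{\epsilon_i\epsilon_j}}\right), \tag{2}
$$

where $Q_\ell$ is the Legendre function of the second kind. Repeated exchange is controlled by the number

$$
\rho=\sup_{\tau>0}\ \frac{(\tau^2+\frac94)\,(\tau\tan\phi\,\cosh\phi\tau-\sinh\phi\tau)}{\sin^2\phi\,(1+\tau^2)\sinh(\pi\tau/2)} . \tag{3}
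$$

It satisfies $\rho<1$ for $\sin\phi\le4/5$, which includes $m_B=m_C\le4m_A$. It satisfies $\rho<1/2$ for Na–K–K. Some restriction on the masses is unavoidable, since a $p$-wave trimer appears at $m_B/m_A\approx8.2$ [10].

Our main result is the following (Supplementary Information). *Let $\rho<1$. For every $\ell\ge1$, all $E_1,E_2>0$ and every energy below breakup at which both channels are open, the $K$ matrix has a limit as the momentum cutoff is removed. This limit obeys*

$$
K_{12}=(-1)^\ell\sum_{n\ge0}k_n,\qquad k_0=g_{12},\qquad |k_n|\le\rho^{2n}\sqrt{g_{11}g_{22}},\qquad |K_{jj}|\le\frac{\rho\,g_{jj}}{1-\rho^2}. \tag{4}
$$

Each $k_n$ is an explicit $2n$-fold integral of elementary functions, and $K_{jj}$ has a series of the same kind. Every $P_\ell$ with $\ell\ge1$ is thus determined to any prescribed accuracy.

Useful bounds follow without evaluating any of these integrals. For Na–K–K,

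$$
\left|(-1)^\ell K_{12}-\tfrac{16}{15}g_{12}\right|\le\tfrac{4}{15}\sqrt{g_{11}g_{22}},\qquad |K_{jj}|\le\tfrac23g_{jj}, \tag{5}
$$

$$
\frac{4K_{12}^2}{(1+K_{12}^2+K_{11}^2)(1+K_{12}^2+K_{22}^2)}\le P_\ell\le F(K_{12}),\qquad F(t)=\frac{4t^2}{(1+t^2)^2}. \tag{6}
$$

These hold in the exothermic, thermoneutral and endothermic regimes alike.

At thermoneutrality the bounds are sharper. All the $g_{ij}$ then equal one number $g$. Whenever $g\le1-\rho^2$, which is always true for Na–K–K,

$$
F(g)\le P_\ell\le F\!\left(\frac{g}{1-\rho^2}\right). \tag{7}
$$

Multiple scattering can therefore only raise the thermoneutral probability above its unitarized single-exchange value. One consequence is that no three-body parameter can make the thermoneutral rate vanish faster than $T^{5/2}$ as $T\to0$.

We now apply the bounds to the conditions of Ref. [1], where $T=700$ nK and $\beta_u=1.10\times10^{-9}\ \mathrm{cm^3/s}$. At the thermoneutral field, Eq. (7) gives

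$$
0.26\,\beta_u\le\beta_h\le0.44\,\beta_u . \tag{8}
$$

This is about $(2.9\text{–}4.8)\times10^{-10}\ \mathrm{cm^3/s}$. Unitarity gives $\beta_s\le0.99\,\beta_u$ for any three-body parameter and any short-range loss in the $s$ wave. Hence

$$
0.26\,\beta_u\le\beta_r\le1.43\,\beta_u,\qquad \beta_r\ge1.26\,\beta_s . \tag{9}
$$

For the endothermic reaction at 130.36 G, with $\Delta E=h\times28$ kHz, Eqs. (5) and (6) place the $p$-wave rate between 0.20 and 0.67 of the largest possible $s$-wave rate. The single-exchange value is 0.38. At this field $\beta_r\ge1.20\,\beta_s$.

These factors should be compared with the normalization factor 1.4, which Ref. [1] ascribed to systematic errors in the data. Within the model used there, a correction of at least 1.26 at thermoneutrality is required by the dynamics. We do not claim that the whole factor is explained. It was fitted over a range of fields together with the three-body parameter, and that fit should be repeated with $\beta_h$ included.

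Our results have three limitations. First, we bound the $s$ wave but do not compute it, since it depends on the three-body parameter [11]. Second, the upper bounds omit collisions above breakup, which can only strengthen the lower bounds on the rate. Third, Eq. (5) gives no lower bound when the channels are so unequal that $g_{12}\le\frac14\sqrt{g_{11}g_{22}}$, and further terms of Eq. (4) are then needed.

In conclusion, we have obtained the higher-wave part of the universal atom-exchange reaction as a convergent series with explicit error bounds. It gives a parameter-free floor on the endothermic and thermoneutral rates in the Na–K mixture. The convergence proof also covers narrow resonances and a third pair interaction, including the three-state $^6$Li gas.

---

## Supplementary Information

### A. STM equations

Write $s=\sin\phi$, $c=\cos\phi$ and $\eta=(-1)^\ell$. We use mass-scaled Jacobi momenta, so that the kinetic energy is $p_j^2+q_j^2$. Here $\mathbf p_j$ is the atom-dimer momentum and $\mathbf q_j$ the internal momentum in channel $j$. The two sets are related by $\mathbf p_2=-s\,\mathbf p_1+c\,\mathbf q_1$.

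The wave function is $[f_1(\mathbf p_1)+f_2(\mathbf p_2)]/(p_1^2+q_1^2+\kappa^2)$. Put $\omega=\sqrt{p^2+\kappa^2}$ and $\alpha_j=\sqrt{E_j}$. The zero-range boundary conditions give the STM equations [11,12]

$$
(\omega-\alpha_1)f_1(\mathbf p)=\frac{1}{2\pi^2c}\int\frac{f_2(\mathbf p')\,d^3p'}{p^2+p'^2+2s\,\mathbf p\cdot\mathbf p'+c^2\kappa^2},
$$

together with the same equation with $1\leftrightarrow2$.

We project onto angular momentum $\ell$ and set $p=\kappa\sinh x$, a substitution familiar from the three-boson problem [13]. With $\psi_j=p\,\omega f_j$ and $z_j=\alpha_j/\kappa=\cosh x_j$, the equations become

$$
u_1=\eta X\psi_2,\qquad u_2=\eta X\psi_1,\qquad u_j\equiv\Big(1-\frac{z_j}{\cosh x}\Big)\psi_j . \tag{S1}
$$

The exchange operator $X$ acts on $L^2(0,\infty)$ with kernel

$$
X(x,y)=\frac{Q_\ell(\zeta)}{\pi sc},\qquad \zeta=\frac{\sinh^2x+\sinh^2y+c^2}{2s\sinh x\sinh y}.
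$$

Standing waves have the form

$$
\psi_j=W_ju_j+d_j\sqrt{\pi\coth x_j}\;\delta(x-x_j),\qquad W_j=\mathrm{PV}\,\frac{\cosh x}{\cosh x-z_j}. \tag{S2}
$$

The square root is the flux normalization. Indeed, the normalized dimer wave function is proportional to $\sqrt{\alpha_j}/(q^2+\alpha_j^2)$. A unit-flux wave therefore has $f_j\propto\sqrt{\alpha_j}\,\epsilon_j^{-3/4}\delta(p-\sqrt{\epsilon_j})$, and $\coth x_j=\alpha_j/\sqrt{\epsilon_j}$.

Near the pole, $\psi_j\simeq\sqrt{\pi\coth x_j}\,\{d_j\delta(x-x_j)+b_j/[\pi(x-x_j)]\}$, where

$$
b_j=\sqrt{\pi\coth x_j}\;u_j(x_j).
$$

The $K$ matrix is defined by $b=Kd$. Then $S=(1+iK)(1-iK)^{-1}$ and $P_\ell=|S_{12}|^2$. Averaging the cross section $(\pi\hbar^2/2\mu\epsilon_1)\sum_\ell(2\ell+1)P_\ell$ over a Maxwell distribution gives Eq. (1).

### B. Exchange operator

We first diagonalize $X$. A closely related diagonalization is given in Ref. [14]. Since

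$$
\zeta=\frac{\cosh(x-y)}{s}+\frac{\sinh^2(x-y)+c^2}{2s\sinh x\sinh y},
$$

the kernel is dominated by the integrable convolution kernel $Q_\ell(\cosh(x-y)/s)/\pi sc$, and tends to it as $x,y\to\infty$. In particular, $X$ is bounded.

With $D=\sinh^{-2}x-\sinh^{-2}y$, differentiation gives

$$
\zeta_x^2-\zeta_y^2=(\zeta^2-1)D,\qquad \zeta_{xx}-\zeta_{yy}=2\zeta D .
$$

Legendre's equation then implies $L_xX(x,y)=L_yX(x,y)$, where

$$
L=-\frac{d^2}{dx^2}+\frac{\ell(\ell+1)}{\sinh^2x}.
$$

The spectrum of $L$ is $[0,\infty)$, simple and absolutely continuous. Its regular eigenfunctions $e_\tau$, with eigenvalue $\tau^2$, are asymptotically sinusoidal. Integration by parts shows that $Xe_\tau$ is a regular solution with the same eigenvalue, and hence a multiple of $e_\tau$. The limit $x\to\infty$ fixes the multiple:

$$
X=\lambda_\ell(\sqrt L),\qquad \lambda_\ell(\tau)=\frac{\chi_\ell}{sc},\qquad
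\chi_\ell=\frac1\pi\int_{-\infty}^{\infty}e^{i\tau x}\,Q_\ell\!\left(\frac{\cosh x}{\sin\phi}\right)dx . \tag{S3}
$$

By Legendre's equation again, $Q_\ell(\cosh x/\sin\phi)$ is annihilated by $\partial_x^2+\partial_\phi^2-\ell(\ell+1)/\sin^2\phi$. Near $(x,\phi)=(0,\pi/2)$ it behaves as $-\frac12\ln[x^2+(\pi/2-\phi)^2]$. Its $\phi$ derivative therefore tends to $\pi\delta(x)$ as $\phi\to\pi/2$. As a function of $\phi$, $\chi_\ell$ thus obeys the hyperangular equation of Efimov's theory [11]:

$$
\chi_\ell''=\Big[\tau^2+\frac{\ell(\ell+1)}{\sin^2\phi}\Big]\chi_\ell,\qquad \chi_\ell(0)=0,\qquad \chi_\ell'(\pi/2)=1 . \tag{S4}
$$

Three properties follow.

1. The solution is positive and convex, so $X\ge0$.
2. Both $\chi_\ell/\phi$ and $\phi/sc$ increase with $\phi$, so $\lambda_\ell$ increases with $\phi$.
3. The difference $\chi_\ell-\chi_{\ell+1}$ vanishes at $0$ and has zero slope at $\pi/2$. The operator $-\partial_\phi^2+\tau^2+\ell(\ell+1)/\sin^2\phi$ maps it to a positive function. The maximum principle gives $\lambda_{\ell+1}\le\lambda_\ell$.

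For $\ell=1$, the solution of Eq. (S4) is

$$
\chi_1=\frac{\tau\cosh\phi\tau-\cot\phi\,\sinh\phi\tau}{(1+\tau^2)\sinh(\pi\tau/2)}.
$$

The number in Eq. (3) is therefore $\rho=\sup_\tau(\tau^2+\frac94)\lambda_1(\tau)$. For every $\ell\ge1$,

$$
\big\|M^{1/2}X^{1/2}\big\|^2\le\rho,\qquad M=L+\tfrac94 . \tag{S5}
$$

It remains to bound $\rho$. By property 2 it suffices to treat $(s,\bar\rho)=(40/63,1/2)$ and $(4/5,1)$. The actual isotope masses give $s$ slightly below $40/63$. The ratio in Eq. (3) is continuous and vanishes at infinity, so $\rho<\bar\rho$ follows if

$$
\mathcal D=\frac1\tau\Big[\bar\rho s^2(1+\tau^2)\sinh\frac{\pi\tau}{2}-(\tau^2+\tfrac94)(\tau\tan\phi\cosh\phi\tau-\sinh\phi\tau)\Big]>0
$$

for all $\tau\ge0$.

Expand $\mathcal D$ in $v=\tau^2$. For $k\ge4$, the coefficient of $v^k$ from the second product, divided by that from the first, is at most

$$
\frac{1.04\,(2k-1)\tan\phi\,(2\phi/\pi)^{2k-2}}{\bar\rho s^2\pi/2}.
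$$

This decreases with $k$ and is below $0.42$ at $k=4$ in both cases. All coefficients of $\mathcal D$ with $k\ge4$ are thus positive. Rounding the first few downward gives

$$
\begin{aligned}
s=40/63:&\quad \mathcal D\ge0.015-0.003v-0.009v^2+0.010v^3,\\
s=4/5:&\quad \mathcal D\ge0.091+0.021v-0.056v^2+0.016v^3+0.0019v^4 .
\end{aligned}
$$

The first polynomial is at least $0.003$ for $v\le1$. For $v\ge1$ it is at least $0.015-0.003v+0.001v^2>0$. The second is positive because $0.021v+0.016v^3\ge0.036v^2$ and $0.091+0.0019v^4\ge0.026v^2$.

### C. Dimer propagator

The key estimate is that, for every $z_j>1$, every $\ell\ge1$ and real $u$,

$$
\Big|\int_0^\infty W_j\,u^2\,dx\Big|\le\langle u,Mu\rangle . \tag{S6}
$$

It suffices to take $u$ smooth and compactly supported, since such functions are dense in the form domain of $L$.

We first prove the Hardy-type inequality

$$
\Big|\mathrm{PV}\!\int_{-\infty}^\infty\coth\xi\;w^2\,d\xi\Big|\le\int_{-\infty}^\infty\Big(w'^2+\tfrac54w^2\Big)d\xi . \tag{S7}
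$$

Consider the function

$$
h(\xi)=e^{-\xi/2}\Big[1+\sinh\xi\,\ln\big|\coth\tfrac\xi2\big|\Big].
$$

It is continuous. It is also positive, because $\ln|\coth(\xi/2)|=\operatorname{arsinh}(1/|\sinh\xi|)<1/|\sinh\xi|$. Differentiation gives $h''=(\frac54-\coth\xi)h$ for $\xi\neq0$. Near the origin, $h'/h=-\ln|\xi|+\mathrm{const}+O(\xi\ln^2|\xi|)$, with the same constant on both sides.

Integrating by parts,

$$
0\le\int_{|\xi|>\varepsilon}\Big(w'-\frac{h'}{h}w\Big)^2d\xi=\int_{|\xi|>\varepsilon}\Big[w'^2+\big(\tfrac54-\coth\xi\big)w^2\Big]d\xi+\Big[\frac{h'}{h}w^2\Big]_{-\varepsilon}^{\varepsilon}.
$$

The boundary term vanishes as $\varepsilon\to0$. This proves Eq. (S7) for one sign, and $\xi\to-\xi$ gives the other.

Now put $\xi=\ln(\sinh x/\sinh x_j)$, $t=\tanh x$ and $u=\sqrt t\,w$. Then $dx=t\,d\xi$ and $dt/d\xi=t(1-t^2)$. One integration by parts gives

$$
\langle u,Mu\rangle\ge\int\Big(u_x^2+\frac{2u^2}{\sinh^2x}+\tfrac94u^2\Big)dx=\int\Big\{w'^2+\Big[\tfrac94+\tfrac34t^2(1-t^2)\Big]w^2\Big\}d\xi . \tag{S8}
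$$

We split the propagator as

$$
W_j=\mathrm{PV}\frac{2\cosh^2x}{\sinh^2x-\sinh^2x_j}-\frac{\cosh x}{\cosh x+z_j}.
$$

This gives

$$
\int W_ju^2dx=\mathrm{PV}\!\int(1+\coth\xi)\,w^2d\xi-\int\frac{t^2\cosh x}{\cosh x+z_j}\,w^2d\xi .
$$

The last weight lies between 0 and 1. Equation (S7) therefore yields

$$
-\int\big(w'^2+\tfrac54w^2\big)d\xi\le\int W_ju^2dx\le\int\big(w'^2+\tfrac94w^2\big)d\xi . \tag{S9}
$$

Together with Eq. (S8), this proves Eq. (S6).

The lower bound in Eq. (S9) leaves a margin of $\int w^2d\xi\ge\int u^2dx$. Hence Eq. (S6) also holds for $W_j-r(x)$ whenever $0\le r\le1$. If instead $0\le r\le r_{\max}$ with $r_{\max}>1$, it holds with an extra factor $r_{\max}$ on the right.

### D. Multiple-scattering series

Define the real symmetric operators $G_j=X^{1/2}W_jX^{1/2}$. Equations (S5) and (S6) give

$$
\|G_j\|\le\rho .
$$

By Eq. (S5), $X^{1/2}$ maps $L^2$ boundedly into the form domain of $L$, on which evaluation at a point is continuous. Thus $v_j=\sqrt{\pi\coth x_j}\,X^{1/2}\delta_{x_j}$ belongs to $L^2$, and

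$$
\langle v_i,v_j\rangle=\pi\sqrt{\coth x_i\coth x_j}\;X(x_i,x_j)=g_{ij}.
$$

With $u_j=X^{1/2}y_j$, Eqs. (S1) and (S2) read

$$
y_1=\eta(G_2y_2+d_2v_2),\qquad y_2=\eta(G_1y_1+d_1v_1),\qquad b_j=\langle v_j,y_j\rangle .
$$

For $\rho<1$ they have a unique solution in $L^2$, by the usual norm criterion for the Born series [15]. It gives

$$
K_{12}=\eta\,\langle v_1,(1-G_2G_1)^{-1}v_2\rangle,\qquad K_{11}=\langle v_1,(1-G_2G_1)^{-1}G_2v_1\rangle , \tag{S10}
$$

and likewise with $1\leftrightarrow2$. Expanding the inverse proves Eq. (4), with

$$
k_n=\pi\sqrt{\coth x_1\coth x_2}\;\big[X(W_2XW_1X)^n\big](x_1,x_2).
$$

The remainder after $N$ terms is at most $\rho^{2N}\sqrt{g_{11}g_{22}}/(1-\rho^2)$.

This is the solution obtained when the cutoff $\Lambda$ of Ref. [1] is removed. A sharp cutoff replaces $W_j$ by $W_j-r$, with $r=W_j\,\theta(x-x_\Lambda)$. As $\Lambda\to\infty$, we have $0\le r\le1+o(1)$ and $r\to0$ pointwise. The cut-off operators thus have norm at most $\rho+o(1)$ and converge strongly to $G_j$. Their series converge uniformly in $\Lambda$ and term by term to Eq. (S10).

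To obtain Eq. (5), let $Y=G_2G_1$ and take any $\sigma$ with $\rho^2\le\sigma<1$. For every vector $y$,

$$
\sigma^2\|(1-Y)y\|^2-\|(Y-\sigma^2)y\|^2=(1-\sigma^2)\big(\sigma^2\|y\|^2-\|Yy\|^2\big)\ge0 .
$$

It follows that

$$
\Big\|(1-Y)^{-1}-\frac1{1-\sigma^2}\Big\|=\frac{\|(Y-\sigma^2)(1-Y)^{-1}\|}{1-\sigma^2}\le\frac{\sigma}{1-\sigma^2}.
$$

The choice $\sigma=1/4$ gives the first part of Eq. (5). The second part is Eq. (4) with $\rho\le1/2$.

The exact probability is

$$
P_\ell=\frac{4K_{12}^2}{(1+K_{12}^2)^2+K_{11}^2+K_{22}^2-2K_{11}K_{22}K_{12}^2+K_{11}^2K_{22}^2}.
$$

Using $2|K_{11}K_{22}|\le K_{11}^2+K_{22}^2$ gives Eq. (6), provided $|K_{12}|\le1$. For Na–K–K this condition holds because $g_{jj}<0.37$, as shown in Sec. F.

Finally, $Q_\ell(\zeta)\le\tan^\ell(\phi/2)\,Q_0(\zeta)$ for $\zeta\ge1/s$. The sum over $\ell$ therefore converges geometrically as well.

### E. Thermoneutral reaction

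For $\Delta E=0$ we have $G_1=G_2=G$ and $v_1=v_2=v$, with $\|v\|^2=g$. By Eq. (S10), the eigenvalues of $K$ are $t_+$ and $-t_-$, where

$$
t_\pm=\langle v,(1\mp G)^{-1}v\rangle>0 .
$$

Thus $P_\ell=\sin^2\Theta$ with $\Theta=\arctan t_++\arctan t_-$.

Let $b=\langle v,Gv\rangle/g$. Jensen's inequality for the spectral measure of $G$ gives $t_\pm\ge g/(1\mp b)$. Hence $1/t_++1/t_-\le2/g$. Since $\operatorname{arccot}$ is convex and decreasing on $(0,\infty)$,

$$
\Theta\ge2\operatorname{arccot}\frac{1/t_++1/t_-}{2}\ge2\arctan g .
$$

On the other hand, $(t_++t_-)/2=\langle v,(1-G^2)^{-1}v\rangle\le g/(1-\rho^2)$. Concavity of $\arctan$ gives

$$
\Theta\le2\arctan\frac{g}{1-\rho^2}.
$$

For $g\le1-\rho^2$, both ends of this interval lie in $[0,\pi/2]$. Since $F(t)=\sin^2(2\arctan t)$, Eq. (7) follows.

At low energy the $p$-wave amplitude is $g\simeq(4s/3c^5)(\epsilon_1/E_1)^{3/2}$. Equations (1) and (7) then give

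$$
\beta_h\ge[1+o(1)]\,\frac{128s^2}{c^{10}}\Big(\frac{k_BT}{E_1}\Big)^3\beta_u\propto T^{5/2}.
$$

As a check of the normalization, take equal masses, atom-dimer wave number $k$ and scattering length $a$. Then $g\simeq\frac89(ka)^3$, while $t_+$ is the tangent of the fermion-dimer $p$-wave phase shift. Its known value, $0.95(ka)^3$ [8], lies slightly above $g$. This is expected from Jensen's inequality, since $G\ge0$ at threshold.

### F. Rate coefficients

The numbers below are direct evaluations of Eq. (2), with $s=40/63$, integrated by Simpson's rule. No integral equation is solved numerically.

We take $T=700$ nK, so $k_BT/h=14.59$ kHz. The reduced mass is $\mu=m_C(m_A+m_B)/(m_A+m_B+m_C)=24.45$ u. The expression for this mass printed in Ref. [1] has $m_A$ and $m_B$ interchanged.

The diagonal amplitudes depend only on $\nu=\epsilon_j/E_j$:

$$
g_{jj}=\frac{Q_\ell(\zeta)}{sc\sqrt\nu},\qquad \zeta=\frac{c^2+(1+s^2)\nu}{2s\nu}.
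$$

The series for $Q_\ell$ in $1/\zeta$ has positive coefficients and starts at order $\ell+1$. For $\nu\le1$ it follows that

$$
\frac{d\ln g_{jj}}{d\ln\nu}\ge\frac{(\ell+1)c^2-1}{2}>0 .
$$

Since $Q_\ell$ also decreases with $\ell$, the largest value is $g_{jj}=0.368$, reached at $\ell=1$ and $\nu=1$.

*Thermoneutral reaction.* The resonance parameters of Ref. [1] give $a_{\rm AB}=a_{\rm AC}=1353\,a_0$. Hence $E_1/h=67.6$ kHz and $k_BT/E_1=0.216$. By Eq. (7), the sum $\sum_{\ell\ge1}(2\ell+1)P_\ell$ lies between

$$
N_-=3F(g^{(1)})+5F(g^{(2)})\quad\text{and}\quad N_+=3F\big(\tfrac43g^{(1)}\big)+\tfrac{64}{9}\sum_{\ell\ge2}(2\ell+1)\big(g^{(\ell)}\big)^2 .
$$

The superscript denotes $\ell$. The last sum is evaluated with $\sum_{\ell\ge0}(2\ell+1)Q_\ell^2=1/(\zeta^2-1)$.

| $\nu$ | $g^{(1)}$ | $g^{(2)}$ | $N_-$ | $N_+$ |
|---|---|---|---|---|
| 0.1 | 0.0649 | 0.0045 | 0.051 | 0.089 |
| 0.2 | 0.1341 | 0.0159 | 0.213 | 0.369 |
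| 0.3 | 0.1901 | 0.0296 | 0.421 | 0.713 |
| 0.4 | 0.2344 | 0.0434 | 0.630 | 1.044 |
| 0.5 | 0.2697 | 0.0565 | 0.822 | 1.339 |
| 0.6 | 0.2981 | 0.0685 | 0.992 | 1.596 |
| 0.7 | 0.3211 | 0.0794 | 1.141 | 1.819 |
| 0.8 | 0.3399 | 0.0892 | 1.271 | 2.015 |
| 0.9 | 0.3554 | 0.0980 | 1.383 | 2.186 |
| 1.0 | 0.3683 | 0.1059 | 1.482 | 2.338 |

Both functions vanish at $\nu=0$. The thermal integrals are $0.263$ and $0.436$, and the trapezoidal rule gives the same three digits. Because $N_-$ increases with $\nu$, the lower step sum is a bound free of quadrature error. It already gives $\beta_h>0.20\,\beta_u$.

From $P_0\le1$ we have $\beta_s\le(1-e^{-E_1/k_BT})\beta_u=0.99\,\beta_u$. Equations (8) and (9) follow.

*Endothermic reaction.* At 130.36 G the same parameters give $E_1/h=65.2$ kHz. The measured $\Delta E/h=28.0$ kHz then gives $E_2/h=37.2$ kHz. Both sides of Eq. (6) increase with $|K_{12}|$ on $[0,1]$, so we may insert the extreme values allowed by Eq. (5). For $\ell=1$ this gives:

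| $\epsilon_2/h$ (kHz) | $g_{12}$ | $g_{11}$ | $g_{22}$ | $3P_1$, lower | $3P_1$, upper |
|---|---|---|---|---|---|
| 6.2 | 0.1310 | 0.2772 | 0.1124 | 0.097 | 0.391 |
| 12.4 | 0.1998 | 0.3030 | 0.2060 | 0.233 | 0.808 |
| 18.6 | 0.2478 | 0.3241 | 0.2697 | 0.358 | 1.131 |
| 24.8 | 0.2833 | 0.3416 | 0.3139 | 0.463 | 1.373 |
| 31.0 | 0.3105 | 0.3561 | 0.3454 | 0.549 | 1.553 |
| 37.2 | 0.3316 | 0.3683 | 0.3683 | 0.619 | 1.690 |

Both bounds vanish as $\epsilon_2^{3/2}$ at threshold. In units of $\beta_ue^{-\Delta E/k_BT}$, their thermal integrals are $0.19$ and $0.62$, and that of $3F(g_{12})$ is $0.35$. In the same units the $s$-wave ceiling is $1-e^{-E_2/k_BT}=0.922$. Dividing by this ceiling gives the ratios quoted in the main text.

### G. Narrow resonances and a third pair interaction

The numbers above refer to the model of Ref. [1]. The convergence proof extends to two corrections that this model omits.

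For a narrow resonance [8], the factor $\omega-\alpha_j$ in the STM equations becomes $(\omega-\alpha_j)[1+R_j(\omega+\alpha_j)]$. Here $R_j>0$ is the mass-scaled range parameter. Partial fractions turn $W_j$ into

$$
Z_j\Big[W_j-\frac{\omega}{\omega+\alpha_j+1/R_j}\Big],\qquad Z_j=\frac1{1+2R_j\alpha_j}.
$$

The subtracted term lies between 0 and 1, so Sec. C gives $\|G_j\|\le Z_j\rho$. The series for $K_{12}$ then holds with $g_{ij}\to\sqrt{Z_iZ_j}\,g_{ij}$ and $\rho^2\to Z_1Z_2\rho^2$. A closed-channel admixture thus lowers the single-exchange amplitude and accelerates the convergence.

If B and C also interact, there are three channels, and $u_i=\eta\sum_{j\ne i}X_{ij}\psi_j$. Each $X_{ij}$ has its own mass angle, but all are functions of the same $L$. In the variables $M^{1/2}u_i$, the iteration operator has blocks

$$
\eta\,(MX_{ij})\,(M^{-1/2}W_jM^{-1/2}).
$$

The last factor has norm at most 1 by Eq. (S6). This remains true for a closed channel or a negative scattering length. In those cases $z_j\le1$, so $0<W_j\le2\coth^2x$ and $\int W_ju^2dx\le2\int w^2d\xi$.

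If all three angles satisfy $\sin\phi_{ij}\le40/63$, each block has norm below $1/2$. The full operator then has norm below 1, and the series converges for every $\ell\ge1$ and any three scattering lengths, at all energies below breakup. This covers Na–K–K with the K–K interaction included, where the additional angles have $\sin\phi=0.43$. It also covers three $^6$Li spin states, where $\sin\phi=1/2$.
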